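\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\DM}{\mathsf{DM}}
\newcommand{\DTM}{\mathsf{DTM}}
\newcommand{\DAM}{\mathsf{DAM}}
\newcommand{\DATM}{\mathsf{DATM}}
\newcommand{\SH}{\mathsf{SH}}
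\newcommand{\gm}{\mathsf{gm}}
\newcommand{\MGL}{\mathrm{MGL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\cone}{cone}

\title[Isotropic motives over non-flexible fields]{The spectrum of isotropic
Artin--Tate motives over local and other non-flexible fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sparks proved that the categories of isotropic Tate, Artin and Artin--Tate
motives with $\F_2$-coefficients over a flexible field of characteristic zero
have one-point Balmer spectra. We show that a single discrete valuation can
replace the infinitely many variables of a flexible field. For every prime $p$,
the three spectra with $\F_p$-coefficients are singletons over every Henselian
discretely valued field of residue characteristic different from $p$, and so are
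the homological spectra. The same holds over a second class of fields, which
contains flexible fields and complex function fields. The proofs do not compute
the isotropic motivic cohomology of the point. They bound it by a quadratic
vanishing curve, which we obtain by contracting unimodular rows of regular
functions. We end with examples showing that the hypotheses cannot simply be
dropped.
\end{abstract}

\maketitle

\noindent{\small\textbf{MSC Subject Classification:} \texttt{14C15, 14F42, 14G20, 18F99}}

\section{Introduction}

Voevodsky's category $\DM_\gm(k;\F_p)$ of geometric motives over a field $k$
\cite{Voe00} is a tensor-triangulated (`tt-') category. The classification of its
objects up to cones, summands and tensor products is therefore encoded in a
topological space, its Balmer spectrum \cite{Bal05}. This space is far from
understood, and one approaches it through subcategories and through quotients.

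An important quotient is Vishik's category $\DM(k/k;\F_p)$ of \emph{isotropic
motives} \cite{Vis22}. It is obtained by annihilating the \emph{anisotropic}
varieties, those whose closed points all have degree divisible by $p$. It has
mostly been studied over \emph{flexible} fields $k=k_0(t_1,t_2,\ldots)$. For
flexible $k$ of characteristic zero, Vishik identified isotropic Chow motives
with numerical ones \cite{Vis24}. For such $k$ and for $p=2$, Sparks
\cite{Spa26} proved that the subcategories $\DTM_\gm(k/k;\F_2)$,
$\DAM_\gm(k/k;\F_2)$ and $\DATM_\gm(k/k;\F_2)$ of Tate, Artin and Artin--Tate
motives have one-point spectra. His proof rests on Vishik's computation of the
isotropic motivic cohomology of the point as an exterior algebra
$\Lambda(r_0,r_1,\ldots)$. That computation uses anisotropic Pfister forms of
unbounded dimension, which do not exist over a field such as $\CC((t))$.

The answer does depend on the field: for $k=\R$ and $p=2$, Schemeil
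\cite[Thm.~4.18]{Sch26} found three points. Schemeil and Sparks \cite{SS26} have
computed the spectra of \emph{global} Tate and Artin--Tate motives over all
fields of characteristic different from $p$. This does not settle the isotropic
question, since the varieties being annihilated are in general not Artin--Tate.
Our aim is to prove the singleton theorem without flexibility.

\begin{hypothesis}
Throughout, $p$ is any prime and $k$ is a field of characteristic different from
$p$. Motives have $\F_p$-coefficients, which we now drop from the notation.
\end{hypothesis}

\begin{theorem}[Theorem~\ref{thm:main}]\label{intro:local}
Let $k$ be a Henselian discretely valued field of residue characteristic
different from $p$. Then the Balmer spectra and the homological spectra of
$\DTM_\gm(k/k)$, $\DAM_\gm(k/k)$ and $\DATM_\gm(k/k)$ are singletons.
\end{theorem}

This covers $k_0((t))$ for \emph{every} field $k_0$ of characteristic different
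from $p$, and all finite extensions of $\Q_\ell$ for $\ell\neq p$. So one formal
variable is enough. One is also needed in general, since the conclusion fails
for finite fields and for algebraically closed fields
(Proposition~\ref{prop:sharp}). Nor does the theorem extend to the whole of
$\DM_\gm(k/k)$ (Proposition~\ref{prop:whole}).

The method applies to a second class of fields, which we call \emph{supple}
(Definition~\ref{def:supple}). It contains the flexible fields, and all finitely
generated extensions of an algebraically closed field of infinite transcendence
degree, such as $\CC(t)$.

\begin{theorem}[Theorem~\ref{thm:main} and Corollary~\ref{cor:flexible}]
The conclusion of Theorem~\ref{intro:local} holds for a supple field $k$ if and
only if $k$ has a finite extension of degree divisible by $p$. If $k$ is flexible
of characteristic zero, it holds for the whole category $\DM_\gm(k/k)$.
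\end{theorem}

We keep the tt-geometric part of Sparks's argument (Theorem~\ref{thm:criterion})
and replace its cohomological input. The cohomology of the point is no longer
Vishik's exterior algebra: over $\CC((t))$ it is at most two-dimensional
(Example~\ref{ex:laurent}). What survives is the following bound, and it is
enough.

\begin{theorem}[Theorem~\ref{thm:curve} and Corollary~\ref{cor:curve}]
Let $k$ be as in Theorem~\ref{intro:local}. For $j\geq1$ and $b<\binom j2$ there
are no nonzero morphisms $T(b)[2b+j]\to T$ in $\DM(k/k)$.
\end{theorem}

The proof has two parts. In the first we pass to the motivic sphere spectrum.
Using the affine representability theorem of Asok--Hoyois--Wendt \cite{AHW18},
we represent isotropic cohomotopy classes by unimodular rows of functions that
are regular at the rational points of a projective scheme. The idea of studying
isotropic motivic cohomology through the sphere and through cobordism is due to
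Tanania; see \cite{Tan24} and the references there.

In the second part we contract these rows. We treat the uniformiser $\pi$ as a
variable and move it through the elements $u=\pi w^p$. Such an element is never a
unit, so $u$ can pass from small to large while one term of an explicit
interpolation always dominates. In mixed characteristic we also need Scholze's
approximation lemma \cite{Sch12}.

We do not settle the case of residue characteristic $p$, nor that of global
fields.

\section{Preliminaries}

\subsection*{Notation}
We write $T$ for the unit motive and $\{b\}$ for the twist $(b)[2b]$. Let
$K\subseteq\overline k$ be the fixed field of a Sylow pro-$p$ subgroup of
$\operatorname{Aut}(\overline k/k)$. It is perfect, it is a union of finite
extensions of $k$ of degree prime to $p$, and its own finite extensions have
$p$-power degree. We use the following consequences.
\begin{itemize}
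\item A $k$-scheme of finite type is anisotropic if and only if it has no
$K$-point.
\item A finite $K$-scheme of degree prime to $p$ has a $K$-point.
\item A smooth $K$-variety with a dense anisotropic open subset is anisotropic,
because a zero-cycle can be moved into that subset.
\end{itemize}

\subsection{Motives and isotropisation}
We define $\DM(k/k)$ as the quotient of $\DM(k)$ by the localising
$\otimes$-ideal generated by the motives of smooth anisotropic varieties. The
quotient functor is given by tensoring with an idempotent $\Upsilon_{k/k}$, and
$\DM_\gm(k/k)$ is the subcategory of compact objects. The categories
$\DTM_\gm(k/k)$, $\DAM_\gm(k/k)$ and $\DATM_\gm(k/k)$ are the thick
subcategories generated respectively by the $T\{b\}$, the $M(E)$ and the
$M(E)\{b\}$, where $b\in\Z$ and $E/k$ is finite separable. For a smooth
projective $k$-variety $X$ we put
\[
H_{j,b}(X/k)=\Hom_{\DM(k/k)}(M(X)\{b\}[j],T)=H_{iso}^{-2b-j,-b}(X).
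\]

\begin{lemma}\label{lem:models}
Every integral anisotropic $K$-variety $W$ has a smooth dense open subset $A$
such that:
\begin{enumerate}
\item there is a finite flat map $A'\to A$ of degree prime to $p$, with $A'$
open in a smooth projective anisotropic variety $W'$;
\item there is a morphism $a:A\to\A^N$ whose image has anisotropic closure in
$(\PP^1)^N$.
\end{enumerate}
\end{lemma}

We call such varieties $A$ \emph{admissible}.

\begin{proof}
Shrink $W$ and choose a projective closure $\overline W$. Gabber's theorem
\cite[Thm.~2.1]{IT14} gives an alteration $W'\to\overline W$ of degree prime to
$p$ with $W'$ smooth and projective. The preimage of $W$ is dense and
anisotropic, so $W'$ is anisotropic. This proves (1).

By flattening \cite{RG71} there is a blow-up $W_1\to\overline W$ over which the
strict transform of $W'$ is finite and flat. A $K$-point of $W_1$ would lift to
this strict transform, so $W_1$ is anisotropic. Embed $W_1$ in $\PP^M$ so that no
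coordinate $x_i$ vanishes identically. Shrink $A$ to an open subset of $W_1$ on
which no coordinate vanishes, and let $a=(a_{ij})=(x_i/x_j)$. Let $S$ be the
closure of $a(A)$, and let $S_j\subseteq S$ be the open set where
$a_{ij}\neq\infty$ for all $i$. Then $[a_{0j}:\cdots:a_{Mj}]$ maps $S_j$ to
$W_1$, so $S_j$ is anisotropic. Every point of $S$ is the centre of a valuation
of $K(W)$, and it lies in $S_j$ when $x_j/x_0$ has least valuation among the
$x_i/x_0$. Hence $S$ is anisotropic.
\end{proof}

\subsection{The isotropic sphere}
We regard every $K$-scheme of finite type, possibly singular, as a Nisnevich
sheaf on smooth $K$-schemes. Let $\mathcal X$ be the sheaf whose value is a point
on anisotropic schemes and is empty on all others. Let $\widetilde{\mathcal X}$
be the cofibre of $\mathcal X_+\to S^0$, and let $\Upsilon\in\SH(K)$ be its
suspension spectrum. We omit $\Sigma^\infty$ from the notation and put
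\[
\Upsilon^{a,b}(Y)=[Y_+,\Sigma^{a,b}\Upsilon]\otimes\Z_{(p)}.
\]

Let $O$ be the Henselisation of a smooth $K$-scheme at a point with residue field
$F$. Since $K$ is perfect, the map $O\to F$ has a section over $K$. So the stalk
$\mathcal X(O)$ is nonempty exactly when $\Spec F$ maps to an anisotropic scheme.
In that case $F$ is the function field of an admissible variety, and $\Spec O$
maps to this variety.

It follows that $\mathcal X$ is equivalent to the \v Cech nerve of the disjoint
union of the admissible varieties. Thus $\mathcal X_+$ lies in the localising
ideal which they generate. Moreover $\Upsilon$ is the idempotent that annihilates
all smooth anisotropic varieties, and its motive is $\Upsilon_{K/K}$.

Call an open subscheme $U\subseteq Y$ \emph{full} if $U(K)=Y(K)$.

\begin{lemma}\label{lem:full}
Restriction to a full open subscheme is an isomorphism on $\Upsilon^{*,*}$.
\end{lemma}
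\begin{proof}
As $\Upsilon$ is idempotent, it suffices to see that
$U_+\wedge\widetilde{\mathcal X}\to Y_+\wedge\widetilde{\mathcal X}$ is an
equivalence on stalks. If $\mathcal X(O)$ is a point, both stalks are
contractible. Otherwise the closed point of $\Spec O$ cannot map to the
anisotropic scheme $Y\setminus U$, so $U(O)=Y(O)$.
\end{proof}

\begin{lemma}\label{lem:basic}
Let $X$ be a smooth projective $k$-variety.
\begin{enumerate}
\item The map $H_{j,b}(X/k)\to H_{j,b}(X_K/K)$ is injective.
\item $H_{j,b}(X/k)=0$ for $j<0$.
\item Let $E/k$ be finite separable. The group $H_{0,b}(\Spec E/k)$ is zero
unless $b=0$ and $p\nmid[E:k]$. In that case it is $\F_p$, generated by the
structure map.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k\subseteq E\subseteq K$. Base change to $E$ preserves anisotropy.
Conversely, every smooth anisotropic $E$-variety maps to the base change of a
smooth anisotropic $k$-variety. To find one, descend to a finite subextension,
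take a Frobenius twist defined over its separable part, and regard the result as
a $k$-scheme. So the base change of $\Upsilon_{k/k}$ is $\Upsilon_{E/E}$. Now (1)
follows from transfers, from the invariance of $\DM$ under purely inseparable
extensions, and from its continuity \cite{CD15}.

In the notation of Lemma~\ref{lem:models}, $M(A)$ is a summand of $M(A')$, which
is a summand of $M(A'\times W')$. So $\Upsilon_{K/K}$ is the reduced motive of
the \v Cech nerve of the union $Q$ of all smooth projective anisotropic
$K$-varieties. It has an exhaustive filtration with graded pieces $M(Q^m)[m]$,
$m\geq0$. There are no morphisms of positive degree between Chow motives. Hence
over $K$ the group $H_{j,b}$ vanishes for $j<0$, and $H_{0,b}$ is a Chow group
modulo $p$ and modulo the cycles coming from $Q$. With (1) this gives (2), and
(3) for $E=k$. If $p\nmid[E:k]$ we embed $E$ in $K$, and then
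$H_{0,b}(\Spec E/k)=H_{0,b}(\Spec E/E)$ by adjunction. Otherwise $\Spec E$ is
anisotropic.
\end{proof}

\subsection{Weight structures and tensor-triangular geometry}
We use Sparks's criterion in the following form.

\begin{theorem}[Sparks]\label{thm:criterion}
Let $\mathcal K$ be an essentially small, idempotent complete, rigid tt-category
with a stably symmetric monoidal $\infty$-categorical enhancement. Suppose that
it is generated as a thick subcategory by a full additive subcategory
$\mathcal A\ni\unit$ which is closed under summands, tensor products and duals.
Assume that:
\begin{enumerate}
\item $\Hom(a,a'[i])=0$ for $a,a'\in\mathcal A$ and $i>0$;
\item $\mathcal A$ is semisimple abelian, its objects have finite length, and
$\unit$ is simple;
\item for each $a\in\mathcal A$ there is $n\geq1$ such that
$\Hom(a^{\otimes n}[j],\unit)=0$ for all $j\geq n$.
\end{enumerate}
Then $\Spc(\mathcal K)=\{(0)\}$, and the homological spectrum of $\mathcal K$ is
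a singleton.
\end{theorem}
\begin{proof}
By (1) and \cite[Thm.~4.3.2]{Bon10}, $\mathcal A$ is the heart of a bounded
$\otimes$-compatible weight structure. By (2), weight complexes can be chosen
with zero differentials. Also every nonzero $a\in\mathcal A$ generates
$\mathcal K$ as an ideal, since $\unit$ is a summand of $a\otimes a^\vee$. Take
finitely many objects $a_i[j_i]$ with $a_i\in\mathcal A$ and $j_i\geq1$, and put
$a=\bigoplus a_i$. Any $n$-fold tensor product of these objects is a summand of
some $a^{\otimes n}[j]$ with $j\geq n$. For $n$ as in (3), none of these products
has a nonzero map to $\unit$. This is the `strong left unitary orthogonality' of
\cite[Def.~3.1]{Spa26}. We have checked the hypotheses of
\cite[Thm.~3.2 and Cor.~4.14]{Spa26}, which give the two conclusions.
\end{proof}

\section{Contracting unimodular rows}\label{sec:rows}

In this section and the next we assume that $K$ is not algebraically closed.

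\subsection{Rows and their classes}
Let $Y$ be a reduced $K$-scheme of finite type. As in real algebraic geometry, a
\emph{regular function} on $Y$ will mean a function on some full open subscheme.

\begin{definition}
A \textbf{row} on $Y$ is a tuple $f$ of $n\geq2$ regular functions with no common
zero in $Y(K)$. \textbf{Homotopy} is the equivalence relation generated by
identifying the restrictions to $0$ and $\infty$ of a row on $Y\times\PP^1$. A
row is \textbf{null} if it is homotopic to $e_1=(1,0,\ldots,0)$.
\end{definition}

A row is a morphism from a full open subscheme to $\A^n\setminus0$. Pointed by
$e_1$, the latter is the sphere $S^{2n-1,n}$, so it carries a canonical class
$\theta\in\Upsilon^{2n-1,n}(\A^n\setminus0)$. By Lemma~\ref{lem:full}, a row has
a class
\[
[f]=f^*\theta\in\Upsilon^{2n-1,n}(Y).
\]
Homotopic rows have the same class, and null rows have class zero.

There is a binary form over $K$ with no nontrivial zero. Substituting it into
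itself gives such forms $\nu$ in any number of variables. Suppose that $Y$ is
projective and that $U\subseteq Y$ is full. If forms $g_1,\ldots,g_r$ of the same
positive degree cut out $Y\setminus U$, then $\{\nu(g_1,\ldots,g_r)\neq0\}$ is a
full \emph{affine} open subscheme contained in $U$. In particular every row on
$Y$ can be written $F/G$, where $F$ is a tuple of forms, $G$ is a form of the
same degree, and neither vanishes at a point of $Y(K)$.

We call $Y$ \emph{standard} if $Y=(\PP^1)^N\times P$, where $P$ is a reduced
union of coordinate subspaces of a projective space. We give such a scheme its
Segre embedding. It is defined over $\Z$, and its components are products of
projective spaces.

\subsection{Discretely valued fields}
Let $k$ be a Henselian discretely valued field of residue characteristic
$\ell\neq p$, where $\ell=0$ is allowed. Its valuation $v$ extends uniquely to
$K$. In equal characteristic we have $v(\ell)=\infty$. This subsection proves the
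following result.

\begin{theorem}\label{thm:localrows}
For every row $f$ on a standard scheme $Y$ we have $[f]=0$.
\end{theorem}

If $\ell>0$, adjoin to $k$ compatible $\ell$-power roots, chosen in $K$, of lifts
of an $\ell$-basis of the residue field. The result is still Henselian and
discretely valued, and $K$ is unchanged. So we may assume that the residue field
is perfect. By a \emph{level} we mean a finite extension of $k$ inside $K$.
Ramification indices between levels are prime to $p$. If we normalise $v$ so that
a uniformiser $\pi$ of some level has $v(\pi)=1$, then $v(K^\times)=\Z_{(p)}$.

The valuation of a tuple is the least valuation of its entries. We always choose
coordinates for $y\in Y(K)$ with $v(y)=0$. A tuple of forms $F$ over $\OO_K$ is
\emph{bounded by $C$} if $v(F(y))\leq C$ for all $y\in Y(K)$.

Every such $F$ without zeros in $Y(K)$ is bounded by some $C$. This follows from
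Moret-Bailly's form of Greenberg's theorem \cite[\S1]{MB12}: over a Henselian
valuation ring with perfect fraction field, a finitely presented scheme without
sections has no section modulo some nonzero principal ideal. We apply it to
$\{F=0\}\subseteq Y_{\OO_K}$.

We say that $f'$ is \emph{close} to $f$ if $v(f'(y)-f(y))>v(f(y))$ for all
$y\in Y(K)$. If $F'$ is close to $F$ and $G'$ is close to $G$, then $F'/G'$ is
close to $F/G$. Close rows are homotopic, by means of
\[
f+\frac{\lambda^p}{\lambda^p+\pi}\,(f'-f),\qquad\lambda\in\PP^1.
\]
Indeed $v(\lambda^p)\neq v(\pi)$ for $\lambda\in K$, so the fraction takes values
in $\OO_K$.

The first step is to treat the uniformiser as a variable. We do this in truncated
valuation rings, in the spirit of Deligne's close local fields \cite{Del84}.

\begin{lemma}\label{lem:uniformiser}
Let $k'$ be a level with uniformiser $\pi$, and normalise $v(\pi)=1$. Let
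$C\geq1$ be an integer with $p^2(C+1)\leq v(\ell)$, and let $F$ be a tuple of
forms over $\OO_{k'}$ bounded by $C$. Then there is a polynomial
$F_u=\sum_{i=0}^CF^{(i)}u^i$, whose coefficients are tuples of forms over
$\OO_{k'}$ of the same degree as $F$, such that:
\begin{enumerate}
\item $F_\pi\equiv F\pmod{\pi^{C+1}}$;
\item $F_u$ is bounded by $Cv(u)$ for every $u\in K$ with
$v(u)\in\Z_{(p)}^\times$ and $0<v(u)\leq p^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $R=p^2(C+1)$. The Artinian local ring $\OO_{k'}/\pi^R$ contains a field, so
it has a coefficient field $\kappa$. Expand $F$ in powers of $\pi$ to obtain (1),
choosing the $F^{(i)}$ with coefficients that reduce into $\kappa$.

Let $u$ be as in (2) and let $y\in Y(K)$. Choose a level $L\supseteq k'$
containing $u$ and the coordinates of $y$. Let $\tau$ be a uniformiser of $L$,
with $v(\tau)=1/e$. The residue extension is separable, so $\kappa$ extends to a
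coefficient field $\kappa_L$ of
\[
\OO_L/\pi^R=\kappa_L[\tau]/(\tau^{eR}).
\]
The integer $a=ev(u)$ is prime to $p$ and less than $eR$. Choose
$q\in X^a\OO_L[X]$, with coefficients reducing into $\kappa_L$, such that
$q(\tau)\equiv u\pmod{\pi^R}$. The coefficient of $X^a$ is a unit. By its Newton
polygon, $q(X)-\pi$ has a factor of degree $a$ over $L$ whose roots have
valuation $1/a$. As $p\nmid a$, one of these roots $\tau'$ lies in $K$.

Since $(C+1)v(u)\leq R$, we can define a homomorphism of $\kappa_L$-algebras
\[
\sigma:\OO_L/u^{C+1}=\kappa_L[\tau]/(\tau^{a(C+1)})\longrightarrow
\OO_K/\pi^{C+1},\qquad\tau\longmapsto\tau'.
\]
It sends $u$ to $q(\tau')=\pi$ and preserves the coefficients of the $F^{(i)}$.
The point $\sigma(y)$ lies on a component of $Y$, which is a product of
projective spaces over $\Z$. So it lifts to some $y'\in Y(K)$ with $v(y')=0$, and
\[
\sigma(F_u(y))=F(y')\bmod\pi^{C+1}.
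\]
If $v(F_u(y))>Cv(u)$, then $\tau^{aC+1}$ divides $F_u(y)$, and therefore
$v(F(y'))>C$. This contradicts the bound on $F$.
\end{proof}

\begin{prop}\label{prop:contract}
Let $k'$ and $C$ be as in Lemma~\ref{lem:uniformiser}. Let $f=F/G$ be a row on
$Y$, where $F$ and $G$ are defined over $\OO_{k'}$ and bounded by $C$. Then $f$
is null.
\end{prop}
\begin{proof}
Consider the following regular functions of $\lambda\in\PP^1$:
\[
w=\frac{\lambda^p+\pi}{\pi^p\lambda^p+\pi},\qquad u=\pi w^p.
\]
On $\PP^1(K)$ we have $-p\leq v(w)\leq0$. So $v(u)$ lies in $1+p\Z_{(p)}$ and
satisfies $1-p^2\leq v(u)\leq1$. In particular $v(u)$ is never zero. Moreover
$u(0)=\pi$ and $u(\infty)=\pi^{1-p^2}$. Apply Lemma~\ref{lem:uniformiser} to $F$
and to $G$, and put
\[
h=\frac{F_u+B\,e_1}{G_u+B},\qquad\text{where }B=u^{2C+1}G_{1/u}.
\]
Evaluate these expressions at a $K$-point of $Y\times\PP^1$. If
$v(u)=\delta>0$, then
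\[
v(F_u),\,v(G_u)\leq C\delta<(C+1)\delta\leq v(B).
\]
If $v(u)=-\delta<0$, we apply the lemma at $1/u$ and find
\[
v(B)\leq-(C+1)\delta<-C\delta\leq v(F_u),\,v(G_u).
\]
In both cases the numerator and the denominator of $h$ are nonzero. So $h$ is a
row on $Y\times\PP^1$. The same inequalities show that $h$ is close to $f$ at
$\lambda=0$ and close to $e_1$ at $\lambda=\infty$.
\end{proof}

In equal characteristic the condition $p^2(C+1)\leq v(\ell)$ is empty, so every
row on $Y$ is null. In mixed characteristic we must first make $C$ small. Let
$\varphi:Y\to Y$ raise all coordinates to the $\ell$-th power.

\begin{prop}\label{prop:mixed}
Suppose that $k$ has mixed characteristic. For every row $f$ on $Y$ there is
$r\geq0$ such that $f\circ\varphi^r$ is null.
\end{prop}
\begin{proof}
Write $f=F/G$ with $F$ and $G$ of degree $d$, defined over $\OO_K$ and bounded by
$C>0$. Fix $s$ such that $2p^2C/\ell^s\leq v(\ell)$.

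Every element of $K$ is an $\ell$-th power, so the completion $\widehat K$ is
perfectoid. Scholze's approximation lemma \cite[Lemma~6.5]{Sch12} gives the
following. For each form $\Phi$ of degree $d$ over $\OO_K$ there is an element
$g\in\OO_{\widehat K}\langle x_0^{1/\ell^\infty},\ldots,x_M^{1/\ell^\infty}\rangle$
with compatible roots $g^{1/\ell^i}$, homogeneous of degree $d/\ell^i$, such that
\[
v(\Phi(x)-g(x))>\min\{v(\Phi(x)),C\}
\]
at every point $x$ of the perfectoid unit polydisc.

Approximate $g^{1/\ell^s}$, up to coefficients of valuation greater than $C$, by
a homogeneous polynomial over $\OO_K$ in the $x_i^{1/\ell^r}$. For $r$ large we
obtain a form $\Phi'$ of degree $d\ell^{r-s}$ such that
\[
v\bigl(\Phi(\varphi^ry)-\Phi'(y)^{\ell^s}\bigr)>\min\{v(\Phi(\varphi^ry)),C\}
\qquad\text{for all }y\in Y(K).
\]
Do this for $G$ and for each entry of $F$, with the same $r$, to get $G'$ and
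$F'$. Their entrywise $\ell^s$-th powers are close to $G\circ\varphi^r$ and
$F\circ\varphi^r$. In particular $F'$ and $G'$ are bounded by $C/\ell^s$.

Choose a level containing their coefficients, whose uniformiser satisfies
$4p^2v(\pi)\leq v(\ell)$. Rescale $v$ and $C$ so that $v(\pi)=1$. Then
$C'=\lceil C/\ell^s\rceil$ satisfies $p^2(C'+1)\leq v(\ell)$, so $F'/G'$ is null
by Proposition~\ref{prop:contract}. Hence its entrywise $\ell^s$-th power is
null, and this power is close to $f\circ\varphi^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:localrows}]
It remains to show that in mixed characteristic $\varphi^*$ is bijective on
$\Upsilon^{*,*}(Y)$. On $\PP^m$ the map $\varphi$ preserves the coordinate flag.
It acts on $\PP^i/\PP^{i-1}\simeq S^{2i,i}$ by an element of rank $\ell^i$ in
$\End_{\SH(K)}(\unit)=GW(K)$ \cite{Mor12}. By Hensel's lemma $1-4\ell$ is a
square, so $K$ is not formally real. Elements of rank zero in $GW(K)$ are
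therefore nilpotent, and our element is a unit of $GW(K)\otimes\Z_{(p)}$. So
$\varphi$ is a $p$-local stable equivalence on projective spaces, and hence on
their products.

A connected smooth scheme mapping to a union $Y_1\cup Y_2$ of closed subschemes
maps to one of them. So the sheaf $Y_1\cup Y_2$ is the homotopy pushout of $Y_1$
and $Y_2$ along $Y_1\cap Y_2$. The claim follows by induction on the number of
components of $Y$.
\end{proof}

\subsection{Supple fields}
Here we use a variant of Vishik's method of generic coefficients \cite{Vis22}.

\begin{definition}\label{def:supple}
A field $k$ is \textbf{supple} if every finite subset of $k$ lies in a subfield
$k'$ with the following property. There are an element $s\in k$ and valuations
$v_+,v_-$ of $k$, both trivial on $k'$ and with residue field $k'$, such that
$v_+(s)>0>v_-(s)$.
\end{definition}

\begin{lemma}\label{lem:supple}
Flexible fields are supple, and so are algebraically closed fields of infinite
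transcendence degree. A finitely generated extension of a supple field is supple.
\end{lemma}
\begin{proof}
In the first two cases we can choose $k'$ and a transcendental element $s$ so
that either $k=k'(s)$, or $k'$ is algebraically closed and $k=\overline{k'(s)}$.
Take valuations above $s=0$ and $s=\infty$.

Let $k$ be supple and let $E$ be the fraction field of
$k[x_1,\ldots,x_r]/\mathfrak p$. Given a finite subset of $E$, choose $k'$ as in
the definition, containing the coefficients of its elements and of generators of
$\mathfrak p$. Then the subset lies in $E'=k'(x_1,\ldots,x_r)\subseteq E$, and
$E$ is the fraction field of $k\otimes_{k'}E'$. For a $k'$-basis $(z_i)$ of $E'$
put $v_\pm(\sum c_i\otimes z_i)=\min v_\pm(c_i)$. This is multiplicative, because
the associated reduction ring is the field $E'$. We obtain valuations of $E$,
trivial on $E'$ and with residue field $E'$.
\end{proof}

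\begin{theorem}\label{thm:supplerows}
If $k$ is supple, then every row $f$ on a reduced projective $K$-scheme $Y$ is
null.
\end{theorem}
\begin{proof}
Let $\phi=\lambda^d/q(\lambda)$, where $q$ is monic of degree $d>0$ and has no
root in $K$. This is a regular function on $\PP^1$ with $\phi(0)=0$ and
$\phi(\infty)=1$. Linearly independent constant rows $c,c'$ are homotopic through
$c+\phi\,(c'-c)$. So all constant rows are null.

Choose a full open $U$ in $Z=Y\times\PP^1$ on which $\phi$ and $f$ are defined
and $f$ has no zeros. These data descend to a finite subextension $E$ of $K/k$,
which is supple. So they descend to a subfield $E'\subseteq E$ for which there
are $s,v_+,v_-$ as in Definition~\ref{def:supple}.

We claim that $f+s\phi e_1$ is a row on $Z$. A point $z\in Z(K)$ is defined over
an extension $L/E$ of degree prime to $p$. The local degrees of the extensions of
$v_+$ to $L$ add up to $[L:E]$, and each is a multiple of the residue degree. So
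one extension has residue degree prime to $p$. Along it, $z$ specialises to a
point of degree prime to $p$ over $E'$. This point lies in $U$, since otherwise
$Z\setminus U$ would have a $K$-point. Hence $(f+s\phi e_1)(z)$ reduces to a value
of $f$ on $U$, and is nonzero.

The same argument with $v_-$ shows that $e_1+s^{-1}\phi f$ is a row, and
therefore so is $se_1+\phi f$. Thus $f$ is homotopic to $f+se_1$, which is
homotopic to the constant row $se_1$.
\end{proof}

\section{A vanishing curve for isotropic motivic cohomology}

We say that a smooth projective $K$-variety $X$ \emph{has trivial rows} if
$[f]=0$ for every standard $Y$ and every row $f$ on $X\times Y$.

\begin{theorem}\label{thm:sphere}
If $X$ has trivial rows, then $[\Sigma^{2b+j,b}X_+,\Upsilon]\otimes\Z_{(p)}=0$
for all $j>0$ and all $b$.
\end{theorem}
\begin{proof}
Let $x:\Sigma^{2b+j,b}X_+\to\Upsilon$ be a morphism.

\emph{Step 1: lifting to the sphere.} The collapse map
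\[
\epsilon_N:(\PP^1)^N_+\longrightarrow(\PP^1)^N/((\PP^1)^N\setminus0)\simeq S^{2N,N}
\]
is stably a split epimorphism. For a full open $U\subseteq(\PP^1)^N$, let
$\epsilon_U$ be its restriction to $U_+$. We have
$\epsilon_U\wedge\epsilon_{U'}=\epsilon_{U\times U'}$. It follows that the
compact spectra $c$ such that $c\wedge\epsilon_U=0$ for some $N$ and $U$ form a
thick ideal $\mathcal J$.

This ideal contains $A_+$ for every admissible $A$. To see this, take $a$ as in
Lemma~\ref{lem:models}(2), and let $U$ be the complement of the closure of
$a(A)$. The group $\A^N$ acts on $(\PP^1)^N$ by translation, which gives a
homotopy
\[
A\times U\times\A^1\longrightarrow A\times(\PP^1)^N,\qquad
(\alpha,y,\lambda)\longmapsto(\alpha,\,y-\lambda a(\alpha)).
\]
At $\lambda=1$ its image misses $A\times0$, so $A_+\wedge\epsilon_U=0$.

By compactness, the composite of $x$ with $\Upsilon\to\Sigma\mathcal X_+$ factors
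through an object of $\mathcal J$. So for suitable $N$ and $U$, the map
$x\wedge\epsilon_U$ lifts to a morphism
$x':\Sigma^{2b+j,b}(X\times U)_+\to S^{2N,N}$ in $\SH(K)$.

\emph{Step 2: desuspending.} Stable maps out of a compact motivic space are
colimits of unstable ones \cite[Thm.~5.2]{Voe98}. Since $j\geq1$, for large $N'$
the map $x'$ is represented by a map of pointed motivic spaces
\[
S^{j-1}\wedge(X\times U)_+\wedge S^{2N',N'}\longrightarrow
S^{2n-1,n}\simeq\A^n\setminus0,\qquad n=N+N'-b\geq2.
\]
Precompose with $\epsilon_{N'}$ and with the stably split epimorphism
$S^{j-1}_+\to S^{j-1}$. Then restrict to a full affine open subscheme $V$ of
$\overline V=X\times(\PP^1)^{N+N'}$ contained in $X\times U\times(\PP^1)^{N'}$.
We obtain a map of motivic spaces
\[
\gamma:S^{j-1}\times V\longrightarrow\A^n\setminus0.
\]
By Lemma~\ref{lem:full} and the splittings, the operations leading from $x$ to
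$\gamma^*\theta$ are injective on $\Upsilon^{*,*}$. So it suffices to prove that
$\gamma^*\theta=0$.

\emph{Step 3: passing to a morphism of schemes.} The quadric
$Q_{2n-1}=\{\sum x_iy_i=1\}$ maps to $\A^n\setminus0$ by an $\A^1$-equivalence.
By \cite[Thm.~4.2.1]{AHW18}, for smooth affine $V$ the simplicial set
$Q_{2n-1}(V\times\Delta^\bullet)$ is weakly equivalent to the space of motivic
maps $V\to Q_{2n-1}$. By simplicial approximation, $\gamma$ is represented by a
simplicial map to this simplicial set from a finite ordered triangulation of
$S^{j-1}$, say with vertices $0,\ldots,M$.

Let $D\subseteq\Delta^M=\{\sum x_i=1\}$ be the reduced union of the corresponding
faces. Compatible polynomial functions on these faces glue, so we obtain a
morphism of schemes
\[
g:V\times D\longrightarrow\A^n\setminus0.
\]
The inclusions of the faces map the triangulation to $D(\Delta^\bullet)$. This
defines a map of motivic spaces $S^{j-1}\times V\to V\times D$, whose composite
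with $g$ is $\gamma$. So it suffices to prove that $[g]=0$.

\emph{Step 4: compactifying.} Let $P\subseteq\PP^M$ be the closure of $D$. It is
a union of coordinate subspaces. Choose a form $\nu=\sum x_i\nu_i$ with no
nontrivial zero over $K$. The formula
\[
\psi=(x_0\nu_0/\nu,\ldots,x_M\nu_M/\nu)
\]
defines a morphism from the full open subscheme $\{\nu\neq0\}$ of $P$ to $D$,
which sends each coordinate subspace into the corresponding face. Thus
$g\circ(1\times\psi)$ is a row on $\overline V\times P$, and its class is zero by
hypothesis.

Restrict this row to $V\times D'$, where $D'=D\cap\{\nu\neq0\}$. The
straight-line homotopy from $\psi|_{D'}$ to the inclusion of $D'$ stays inside
$D$, since both maps preserve faces. So $[g]$ vanishes on $V\times D'$. By
Lemma~\ref{lem:full}, $[g]=0$.
\end{proof}

\begin{theorem}\label{thm:curve}
Let $X$ be a smooth projective $k$-variety of dimension $d$ such that $X_K$ has
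trivial rows. Then $H_{j,b}(X/k)=0$ whenever $j\geq1$ and $b+d<\binom j2$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:basic}(1) we may work over $K$. For a motivic spectrum $E$ put
\[
E_{j,b}=[\Sigma^{2b+j,b}X_+,E\wedge\Upsilon]\otimes\Z_{(p)}.
\]
Since $\DM(K)$ is the category of $H\F_p$-modules \cite{HKO17}, the group in the
statement is $(H\F_p)_{j,b}$. Consider the condition
\[
E_{j,b}=0\quad\text{unless}\quad j\leq0\ \text{ and }\ b\geq-d.\tag{$*$}
\]
As $\Upsilon$ is a suspension spectrum, Morel's connectivity theorem \cite{Mor05}
gives $\unit_{j,b}=0$ for $b+j<-d$. Together with Theorem~\ref{thm:sphere}, this
shows that $\unit$ satisfies $(*)$. Hence so does $S^{2m,m}$ for $m\geq0$. By
homotopy purity and the Schubert decomposition of Grassmannians, $\MGL$ is a
filtered colimit of finite extensions of such spheres. So $\MGL$ satisfies $(*)$.

The Hopkins--Morel--Hoyois theorem \cite{Hoy15} states that, after inverting the
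exponential characteristic, $H\Z=\MGL/(x_1,x_2,\ldots)$. Here the $x_i$ are
generators of the Lazard ring $\mathbb L$, of bidegree $(2i,i)$. Put $x_0=p$.
Then $H\F_p$ is $p$-locally the colimit of the spectra $\MGL/(x_0,\ldots,x_r)$.
Each of these is a finite extension of the spectra
\[
\Sigma^{2w+|I|,\,w}\MGL,\qquad I\subseteq\{0,\ldots,r\},\quad
w=\sum_{i\in I}i\geq\binom{|I|}2.
\]
By $(*)$, such a piece contributes to $(H\F_p)_{j,b}$ only if $|I|\geq j$ and
$b-w\geq-d$. For $j\geq1$ this forces $b+d\geq\binom j2$.
\end{proof}

\begin{cor}\label{cor:curve}
The conclusion of Theorem~\ref{thm:curve} holds in the following cases:
\begin{enumerate}
\item $k$ is Henselian discretely valued of residue characteristic different from
$p$, and $\dim X=0$;
\item $k$ is supple, it has a finite extension of degree divisible by $p$, and
$X$ is arbitrary.
\end{enumerate}
\end{cor}
\begin{proof}
In both cases $K$ is not algebraically closed. In (1), each component of $X_K$ is
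either $\Spec K$ or anisotropic. Theorem~\ref{thm:localrows} applies to the
former, and the latter contribute nothing to $\Upsilon^{*,*}$. In (2), apply
Theorem~\ref{thm:supplerows}.
\end{proof}

\begin{example}\label{ex:laurent}
Let $k=\CC((t))$ and $X=\Spec K$. We have seen that $\MGL_{j,*}=0$ for $j>0$. By
resolution of singularities, $\mathcal X$ is the \v Cech nerve of the union of
the smooth projective anisotropic varieties. So the proof of
Lemma~\ref{lem:basic} applies to $\MGL$, with algebraic cobordism in place of
Chow groups \cite{Lev09}. It gives $\MGL_{j,*}=0$ for $j<0$, and identifies
$\MGL_{0,*}$ with the quotient of $\mathbb L_{(p)}$ by the classes of smooth
projective anisotropic varieties.

Over $\CC((t))$ and its finite extensions, the index of a smooth projective
variety divides its cobordism class \cite{ELW15}. So this quotient is
$\mathbb L/p$, on which $x_1,x_2,\ldots$ is a regular sequence. It follows that
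$H_{j,b}(\Spec K/K)$ is $\F_p$ for $(j,b)=(0,0)$ and $(1,0)$, and zero otherwise.
In particular Vishik's classes $r_1,r_2,\ldots$ have no analogue over $\CC((t))$.
\end{example}

\section{The Balmer spectrum and the homological spectrum}

\begin{theorem}\label{thm:main}
Suppose that one of the following holds:
\begin{enumerate}
\item $k$ is a Henselian discretely valued field of residue characteristic
different from $p$;
\item $k$ is supple and has a finite extension of degree divisible by $p$.
\end{enumerate}
Then the Balmer spectra and the homological spectra of $\DTM_\gm(k/k)$,
$\DAM_\gm(k/k)$ and $\DATM_\gm(k/k)$ are singletons.
\end{theorem}
\begin{proof}
Let $\mathcal A$ consist of the summands of finite sums of the defining
generators. We check the three conditions of Theorem~\ref{thm:criterion}. The
first follows from Lemma~\ref{lem:basic}(2) and rigidity.

By Lemma~\ref{lem:basic}(3) there are no nonzero maps between different twists.
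So we only need to prove semisimplicity in twist zero. The same lemma, with
rigidity, shows that the functor from permutation modules over the Galois group
of $k$ is full. It also shows that the kernel of this functor consists exactly of
the maps $f$ with $\operatorname{tr}(gf)=0$ for all $g$. The Jacobson radical of
the endomorphism ring of a permutation module is a nilpotent ideal, so it lies in
this kernel. Hence the endomorphism rings in $\mathcal A$ are finite and
semisimple. As $\mathcal A$ is idempotent complete, it is semisimple abelian, and
$\End(T)=\F_p$.

Finally, an object $a\in\mathcal A$ is a summand of a finite sum of motives
$M(X)\{b\}$ with $b+\dim X\leq c$, for some constant $c$. The same is then true
of $a^{\otimes n}$ with the constant $cn$. Choose $n\geq1$ with
$\binom n2>cn$. By Corollary~\ref{cor:curve}, $\Hom(a^{\otimes n}[j],T)=0$ for
all $j\geq n$.
\end{proof}

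For supple fields the vanishing curve applies to varieties of every dimension.
This answers the question discussed at the end of \cite[\S3]{Spa26}.

\begin{cor}\label{cor:flexible}
If $k$ is flexible of characteristic zero, then the Balmer spectrum and the
homological spectrum of $\DM_\gm(k/k)$ are singletons.
\end{cor}
\begin{proof}
Take for $\mathcal A$ the category of all isotropic Chow motives. By
\cite[Cor.~4.13, Cor.~5.4, Prop.~5.7 and Lemma~5.9]{Vis24}, it is the heart of a
bounded weight structure, it is semisimple abelian, and its morphism groups are
finite. Condition (3) of Theorem~\ref{thm:criterion} follows from
Corollary~\ref{cor:curve}(2), exactly as in the last paragraph of the previous
proof.
\end{proof}

\section{Necessity of the hypotheses}

\begin{prop}\label{prop:sharp}
Suppose that $k$ is finite, or that $k$ has no finite extension of degree
divisible by $p$. Then $\Spc(\DTM_\gm(k/k))$ has more than one point.
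\end{prop}
\begin{proof}
It suffices to find a morphism $\xi:T\{b\}[j]\to T$ with $j>0$ which is not
nilpotent. Such a $\xi$ is not invertible by Lemma~\ref{lem:basic}(2), so its
cone is nonzero. It is $\otimes$-nilpotent on every object of the ideal generated
by $\cone(\xi)$ \cite[Thm.~2.15]{Bal10}, so this ideal is proper. A rigid
tt-category with a nonzero proper ideal has at least two primes.

In the second case there are no anisotropic varieties. We take the Bott element
$T(1-p)\to T$, which is invertible in \'etale cohomology.

Let $k$ be finite, and let $L/k$ be the extension of degree $p$, with Galois group
$G$. By the Lang--Weil estimates, every smooth anisotropic variety maps to
$\Spec L$. So $\Upsilon_{k/k}$ is the idempotent that annihilates the Artin motive
$M(L)$. By \cite[\S3.4]{Voe00}, the homotopy category of bounded complexes of
permutation $G$-modules, modulo the ideal generated by $\F_p[G]$, therefore
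embeds fully faithfully in $\DM_\gm(k/k)$. In this quotient the exact sequence
\[
0\to\F_p\to\F_p[G]\to\F_p[G]\to\F_p\to0
\]
defines a map $T[2]\to T$. It is not nilpotent, because it becomes invertible in
the stable module category of $G$.
\end{proof}

\begin{prop}\label{prop:whole}
For $k=\CC((t))$ and $p=2$, the space $\Spc(\DM_\gm(k/k))$ has more than one
point.
\end{prop}
\begin{proof}
Let $E$ be a complex elliptic curve without complex multiplication. Let $N$ be
the summand of $M(E_k)$ cut out by $\pi_1=\Delta-E\times0-0\times E$. Over any
extension of $\CC$, the endomorphism ring of this Chow motive is $\F_2$, and the
identity has trace $-2=0$. So $N$ is numerically zero. By \cite{Vis24} it vanishes
in the isotropic category of the flexible field $k(t_1,t_2,\ldots)$. Hence $N$
generates a proper ideal of $\DM_\gm(k/k)$.

Suppose that $N=0$ in $\DM_\gm(k/k)$. Morphisms of isotropic Chow motives are
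cycles modulo anisotropic ones \cite{Vis22}. So modulo $2$, $\pi_1$ is a sum of
classes of smooth projective anisotropic curves mapping to $(E\times E)_k$. Each
such curve has a regular model over $\CC[[t]]$ mapping to $E\times E$. All
components of its special fibre have even multiplicity, since a component of odd
multiplicity would yield a closed point of odd degree. Specialising, we find that
$\pi_1$ is divisible by $2$ in $CH^1(E\times E)$. But $\pi_1$ acts as the identity
on $H^1(E(\CC);\F_2)$, a contradiction. So the ideal generated by $N$ is nonzero
and proper.
\end{proof}

\begin{remark}
Both arguments of Section~\ref{sec:rows} use the fact that a suitable small
perturbation of an anisotropic projective scheme is anisotropic. We have no
substitute for this over a global field. In residue characteristic $p$ the map
$\varphi$ has degree divisible by $p$, so our argument fails there too. We do not
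know whether the spectra are singletons in these two cases.
\end{remark}

\end{document}
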